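\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\naf}{{\sim}}
\newcommand{\ord}{\mathit{order}}
\newcommand{\lub}{\operatorname{lub}}
\newcommand{\up}[1]{\lceil #1\rceil_{\alpha}}

\title{A Short Proof of the Minimum Model Theorem\\
for Logic Programs with Negation-as-Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rondogiannis and Wadge proved that every normal logic program has a minimum
model over an infinite set of truth values. We give a proof of about one page,
which uses no transfinite induction and no theory of non-monotonic fixpoints.
We freeze the negative literals of the program at an interpretation $J$ and
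take the pointwise least model $\Psi(J)$ of the result. The operator $\Psi$
reverses the pointwise order, so $\Psi\circ\Psi$ has a fixpoint. It also
strictly postpones the first level at which two interpretations differ. This
second property shows both that the fixpoint is a model and that it lies below
every other model. We then prove that this model is the one computed by the
original $T_P$ iteration, that it collapses to the well-founded model, and that
it is the outcome of model intersection.
\end{abstract}

\section{Introduction}

A logic program without negation has a least model, and the reason can be given
in a few lines. For programs with negation-as-failure, Rondogiannis and
Wadge~\cite{RW05} recovered a least model by refining {\em True} and
{\em False} into ordinal-indexed degrees and comparing interpretations one
degree at a time. Their statement is as simple as the classical one. Its proof
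is much longer, and later work has developed a fixpoint theory for
non-monotonic functions in order to explain it.

This paper shows that the classical tools suffice. Its contributions are the
following:
\begin{itemize}
\item We prove that every program has a minimum infinite-valued model $M_P$,
      which is also the least fixpoint of the immediate consequence operator
      $T_P$ (Theorem~\ref{main}). The proof consists of one inequality between
      the values of a clause, two consequences of it, and the Knaster--Tarski
      theorem. It also shows that $M_P$ is the unique infinite-valued stable
      model of the program.
\item We derive the other three descriptions of $M_P$ given in~\cite{RW05}:
      as the result of a $T_P$ iteration, as a refinement of the well-founded
      model, and as an intersection of models (Theorems~\ref{iteration},
      \ref{wf} and~\ref{meet}). No result of~\cite{RW05} or of its
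      generalizations is assumed.
\end{itemize}
Section~\ref{problem} reviews the difficulty and the earlier proofs, and
Section~\ref{approach} explains our idea. Section~\ref{models} contains the
definitions. The whole proof of the minimum model theorem is in
Sections~\ref{operator} and~\ref{construction}. Sections~\ref{properties}
and~\ref{intersection} treat the other descriptions of $M_P$, and
Section~\ref{discussion} discusses the scope of the argument.

\section{The Problem of the Minimum Model}\label{problem}

\subsection{The Problem}

The models of a program are the interpretations $I$ with $T_P(I)\leq I$
pointwise. Because of negation, $T_P$ is not monotonic in the pointwise order.
It is not monotonic either in the lexicographic order $\sqsubseteq_\infty$, in
which the minimum is sought~\cite{RW05}. So the Knaster--Tarski theorem does
not apply to $T_P$ in either order.

\subsection{The Existing Solutions}

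The proof in~\cite{RW05} shows that $T_P$ is monotonic within each level of
truth values. It builds $M_P$ by a transfinite sequence of $\omega$-iterations.
Separate transfinite inductions show that the sequence is well defined and that
its result is minimum, and a cardinality argument shows that it stops. The same
paper also obtains the model by intersecting models level by level, checking at
each level that some model survives. L\"udecke~\cite{L11} adapts the iterative
proof to clause bodies that are arbitrary first-order formulas.

\'Esik and Rondogiannis~\cite{ER15} derive the theorem from a fixpoint theorem
for complete lattices equipped with an ordinal-indexed family of preorders.
\'Esik~\cite{E15} reproves that theorem by representing such lattices as
inverse limits. The simplest treatment known to us is that of Charalambidis,
Chatziagapis and Rondogiannis~\cite{CCR20}, who simplify and extend this theory
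using lexicographic lattice structures (we rely here on their own summary of
the results). These theorems are more general than ours. To reach the minimum
model through one of them, however, one must prove the abstract theorem, verify
its axioms for interpretations, and show that $T_P$ is monotonic within each
level. Our proof needs none of these steps.

Our ingredients come from other parts of logic programming. Freezing the
negative literals is the transformation of Gelfond and Lifschitz~\cite{GL88},
in the many-valued form used by Przymusinski~\cite{P90} and Fitting~\cite{F02}.
Squaring the resulting order-reversing operator is the idea of Van Gelder's
alternating fixpoint~\cite{vG93,BS93}. Contraction arguments appear
in~\cite{F94,PR00}. Closest to ours are those of Hitzler~\cite{H04}, who shows
that the two-valued Gelfond--Lifschitz operator is strictly contracting for
locally stratified programs, and of Madrid and Ojeda-Aciego~\cite{MO12}, who
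obtain unique fuzzy stable models under conditions on the program. Maps that
discard all levels above a given one are used in~\cite{ER15,E15}. What we
believe to be new is the observation that, over the truth values
of~\cite{RW05}, the Gelfond--Lifschitz operator of {\em every} program is
strictly contracting, and that the minimum model theorem follows at once.

\section{The Contraction Approach}\label{approach}

Negation moves a truth value one level closer to the neutral value $0$. If two
interpretations agree below level $\alpha$, their negative literals therefore
agree at level $\alpha$ as well. The operator $T_P$ does not inherit this gain,
because it also reads positive literals. We remove that dependence by first
solving all the positive recursion.

\begin{example}
Let $P$ consist of the clauses
\[
{\tt p}\leftarrow{\tt p}\qquad\quad
{\tt q}\leftarrow\naf{\tt p}\qquad\quad
{\tt s}\leftarrow\naf{\tt s}
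\]
and write interpretations as triples of values for
$({\tt p},{\tt q},{\tt s})$. Every triple $(v,\naf v,0)$ is a fixpoint of
$T_P$. Now evaluate the negative literals in a fixed interpretation $J$. The
least model of the remaining clauses is
$\Psi(J)=(F_0,\naf J({\tt p}),\naf J({\tt s}))$, which depends on $J$ only
through negation. The only fixpoint of $\Psi$ is $(F_0,T_1,0)$, and this is the
minimum model.
\end{example}

In general, $\Psi(I)$ and $\Psi(J)$ still agree at the first level where $I$
and $J$ differ. We use this fact twice: to compare a fixpoint $M$ of
$\Psi\circ\Psi$ with $\Psi(M)$, and to compare $M$ with an arbitrary model.

\section{Infinite-Valued Models}\label{models}

We work with the ground instantiation of a normal program. Thus a
{\em program} $P$ is a countable set of clauses
\begin{equation}\label{clause}
p\leftarrow q_1,\ldots,q_n,\naf r_1,\ldots,\naf r_m \qquad (n,m\geq 0)
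\end{equation}
over a countable set $B_P$ of atoms. Greek letters $\alpha,\beta,\gamma,\delta$
denote countable ordinals. The three definitions below are those
of~\cite{RW05}.

\begin{definition}
The set $V$ of {\em truth values} is the chain
\[
F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0 .
\]
The {\em false} value $F_\alpha$ and the {\em true} value $T_\alpha$ have
{\em order} $\alpha$, and $0$ has order $+\infty$. Negation is given by
$\naf F_\alpha=T_{\alpha+1}$, $\naf T_\alpha=F_{\alpha+1}$ and $\naf 0=0$.
An {\em interpretation} is a function $I:B_P\to V$.
\end{definition}

Negation reverses the order of $V$. Every subset of $V$ has a least upper
bound. Indeed, a subset containing a true value has a greatest element, and any
other subset has a least upper bound in the well-ordered set $\{v\mid v\leq0\}$.
Hence interpretations form a complete lattice under the pointwise order $\leq$.

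\begin{definition}
The value under $I$ of the body of~(\ref{clause}) is
$\min_{i,j}\{I(q_i),\naf I(r_j)\}$. We let $T_P(I)(p)$ be the least upper bound
of the values of the bodies of the clauses with head $p$. We call $I$ a
{\em model} of $P$ if in every clause the value of the head is at least that of
the body, that is, if $T_P(I)\leq I$.
\end{definition}

Here $\min\emptyset=T_0$ and $\lub\emptyset=F_0$. These conventions have the
same effect as the bodies {\tt true} and {\tt false} added in~\cite{RW05}.

For truth values, write $v=_{<\alpha}w$ if $v=w$ or both have order at least
$\alpha$, and write $=_\alpha$ for $=_{<\alpha+1}$. Relations and functions on
$V$ are applied to interpretations pointwise. Put
$I\parallel v=\{p\mid I(p)=v\}$.

\begin{definition}
We write $I\sqsubseteq_\alpha J$ if $I=_{<\alpha}J$,
$I\parallel T_\alpha\subseteq J\parallel T_\alpha$ and
$I\parallel F_\alpha\supseteq J\parallel F_\alpha$. We write
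$I\sqsubseteq_\infty J$ if $I=J$, or if for some $\alpha$ we have
$I\sqsubseteq_\alpha J$ but not $I=_\alpha J$.
\end{definition}

If $I\neq J$, their {\em first difference} is the least order of a value $I(p)$
or $J(p)$ with $I(p)\neq J(p)$. It is the unique $\alpha$ for which
$I=_{<\alpha}J$ holds and $I=_\alpha J$ fails. So for $I\neq J$, the relation
$I\sqsubseteq_\infty J$ says that $I\sqsubseteq_\alpha J$ at the first
difference. In particular $\sqsubseteq_\infty$ is antisymmetric.

The values of order greater than $\alpha$ form the interval
$[F_{\alpha+1},T_{\alpha+1}]$. We round them up to its top:
\[
\up{v}=\begin{cases} v&\text{if }\ord(v)\leq\alpha,\\
T_{\alpha+1}&\text{otherwise.}\end{cases}
\]
This map is monotonic and idempotent, and $v\leq\up{v}$. Moreover,
$v=_\alpha w$ if and only if $\up{v}=\up{w}$. On values of order at least
$\alpha$ it takes only the three values $F_\alpha<T_{\alpha+1}<T_\alpha$, so
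\begin{equation}\label{round}
I\sqsubseteq_\alpha J\quad\Longleftrightarrow\quad
I=_{<\alpha}J\ \text{ and }\ \up{I}\leq\up{J}.
\end{equation}
Finally, since negation adds one to the order,
\begin{equation}\label{gain}
v=_{<\alpha}w\quad\Longrightarrow\quad \naf v=_\alpha\naf w.
\end{equation}

\section{The Reduct Operator}\label{operator}

We use the Knaster--Tarski theorem~\cite{T55} in this form: if $f$ is a
monotonic map on a complete lattice, there is a least $x$ with $f(x)\leq x$,
and it satisfies $f(x)=x$.

\begin{definition}
The {\em reduct} $P/J$ is obtained from $P$ by replacing every literal $\naf r$
with the constant $\naf J(r)$. Thus $X$ is a model of $P/J$ if
\[
X(p)\geq\min_{i,j}\{X(q_i),\naf J(r_j)\}
\]
for every clause~(\ref{clause}). The operator $T_{P/J}$ is defined like $T_P$,
using these values for the bodies. It is monotonic with respect to $\leq$, so
$P/J$ has a $\leq$-least model $\Psi(J)$, which is a fixpoint of $T_{P/J}$.
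\end{definition}

Notice that $T_P(I)=T_{P/I}(I)$. Hence every model $N$ of $P$ is a model of
$P/N$, and so satisfies $\Psi(N)\leq N$.

\begin{lemma}\label{transfer}
Let $h:V\to V$ be monotonic with $h(T_0)=T_0$. If $\naf I\leq h(\naf J)$, then
$\Psi(I)\leq h(\Psi(J))$.
\end{lemma}
\begin{proof}
Put $X=\Psi(J)$. Since $V$ is a chain, $h$ commutes with finite minima. So for
every clause~(\ref{clause}),
\[
h(X(p))\ \geq\ \min_{i,j}\{h(X(q_i)),h(\naf J(r_j))\}
\ \geq\ \min_{i,j}\{h(X(q_i)),\naf I(r_j)\}.
\]
Thus $h(X)$ is a model of $P/I$, and $\Psi(I)$ is the least one.
\end{proof}

\begin{lemma}\label{contract}
For all interpretations $I$ and $J$:
\begin{enumerate}
\item if $J\leq I$, then $\Psi(I)\leq\Psi(J)$;
\item if $I=_{<\alpha}J$, then $\Psi(I)=_\alpha\Psi(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is Lemma~\ref{transfer} with $h$ the identity. For the second,
(\ref{gain}) gives $\naf I\leq\up{\naf I}=\up{\naf J}$. By Lemma~\ref{transfer},
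$\Psi(I)\leq\up{\Psi(J)}$, and so $\up{\Psi(I)}\leq\up{\Psi(J)}$. The reverse
inequality holds by symmetry.
\end{proof}

\section{Construction of the Minimum Model $M_P$}\label{construction}

By Lemma~\ref{contract}(1), $\Psi\circ\Psi$ is monotonic with respect to
$\leq$. We define $M_P$ to be its $\leq$-least fixpoint.

\begin{theorem}\label{main}
With respect to $\sqsubseteq_\infty$, the interpretation $M_P$ is the unique
minimum model of $P$ and the least fixpoint of $T_P$. It is also the only
fixpoint of $\Psi$.
\end{theorem}
\begin{proof}
Write $M=M_P$. Suppose that $M\neq\Psi(M)$, with first difference $\alpha$.
Lemma~\ref{contract}(2) gives $\Psi(M)=_\alpha\Psi(\Psi(M))=M$, a
contradiction. Hence $M=\Psi(M)$. It follows that $T_P(M)=T_{P/M}(M)=M$, and in
particular $M$ is a model of $P$.

Let $N\neq M$ be a model of $P$, and let $\alpha$ be the first difference of
$M$ and $N$. By Lemma~\ref{contract}(2) and $\Psi(N)\leq N$,
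\[
\up{M}=\up{\Psi(M)}=\up{\Psi(N)}\leq\up{N}.
\]
By~(\ref{round}), $M\sqsubseteq_\alpha N$, and so $M\sqsubseteq_\infty N$.

Every fixpoint of $T_P$ is a model, so $M$ is the least fixpoint. The minimum
model is unique by antisymmetry. Since the argument above shows that any
fixpoint of $\Psi$ is a minimum model, $\Psi$ has no other fixpoint.
\end{proof}

\section{Properties of $M_P$}\label{properties}

The minimum model theorem is now proved. In the remaining sections we identify
$M=M_P$ with the other objects considered in~\cite{RW05}. Transfinite induction
occurs only where such an object is itself defined by transfinite recursion.

\subsection{The $T_P$ Iteration}

We recall the construction of~\cite{RW05}. The sequence $I_n=T_P^n(I)$,
$n<\omega$, is an {\em $\alpha$-chain} if $I_n\sqsubseteq_\alpha I_{n+1}$ for
all $n$. In that case, put
\[
T^\omega_{P,\alpha}(I)(p)=\begin{cases}
I(p)&\text{if }\ord(I(p))<\alpha,\\
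T_\alpha&\text{if }I_n(p)=T_\alpha\text{ for some }n,\\
F_\alpha&\text{if }I_n(p)=F_\alpha\text{ for all }n,\\
F_{\alpha+1}&\text{otherwise.}
\end{cases}
\]
The {\em approximations} are $M_\alpha=T^\omega_{P,\alpha}(K_\alpha)$, where
$K_0$ is constantly $F_0$ and $K_{\alpha+1}=M_\alpha$. For a limit $\alpha$, we
take $K_\alpha(p)=M_\beta(p)$ if this value has order $\beta$ for some
$\beta<\alpha$, and $K_\alpha(p)=F_\alpha$ if there is no such $\beta$. The
{\em depth} $\delta$ is the least ordinal such that $M_\delta$ takes no value
of order $\delta$. The result $M^*$ of the construction is $M_\delta$ with all
values of order at least $\delta$ replaced by $0$.

Let $v[\alpha]$ be $v$ if $\ord(v)<\alpha$, and $F_\alpha$ otherwise. This is
the least value that is $=_{<\alpha}v$. The map $v\mapsto v[\alpha]$ is
monotonic, so it commutes with nonempty finite minima and with least upper
bounds that are attained. A least upper bound that is not attained involves
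only values $v\leq0$, and there the map is $v\mapsto\min\{v,F_\alpha\}$, which
commutes with least upper bounds too. Consequently, for every $\alpha$, finite
minima and least upper bounds respect the relation $=_{<\alpha}$.

\begin{lemma}\label{step}
The sequence $T_P^n(M[\alpha])$, $n<\omega$, is an $\alpha$-chain, and
$T^\omega_{P,\alpha}(M[\alpha])=M[\alpha+1]$.
\end{lemma}
\begin{proof}
We compare $I_n=T_P^n(M[\alpha])$ with $X_n=T_{P/M}^n(M[\alpha])$. As
$X_0=_{<\alpha}M$, we have $X_1=_{<\alpha}T_{P/M}(M)=M$, and hence
$X_0\leq X_1$. Also $X_0\leq M$. By monotonicity,
\[
M[\alpha]=X_0\leq X_1\leq\cdots\leq M,
\]
and in particular $X_n=_{<\alpha}M$ for all $n$. The least upper bound $X$ of
the $X_n$ is a model of $P/M$. Otherwise all the finitely many entries of the
body of some clause with head $p$ would exceed $X(p)$ under $X$, hence under
some $X_n$, giving $X_{n+1}(p)>X(p)$. As $X\leq M=\Psi(M)$, we get $X=M$.

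Next, $I_n=_\alpha X_n$ by induction on $n$. Indeed, this relation implies
$I_n=_{<\alpha}M$, so $\naf I_n=_\alpha\naf M$ by~(\ref{gain}), and therefore
$T_{P/I_n}(I_n)=_\alpha T_{P/M}(X_n)$. By~(\ref{round}), the $I_n$ form an
$\alpha$-chain.

If $\ord(M(p))<\alpha$, then $I_0(p)=M(p)$. Otherwise the values $X_n(p)$ lie
in $[F_\alpha,T_\alpha]$ and have least upper bound $M(p)$. So $M(p)=T_\alpha$
exactly when some $X_n(p)$ is $T_\alpha$, and $M(p)=F_\alpha$ exactly when all
of them are $F_\alpha$. Since $I_n=_\alpha X_n$, the same holds for the
$I_n(p)$.
\end{proof}

\begin{theorem}\label{iteration}
The approximations and the depth are well defined, and $M^*=M_P$.
\end{theorem}
\begin{proof}
If $M_\beta=M[\beta+1]$ for all $\beta<\alpha$, then $K_\alpha=M[\alpha]$ by its
definition, and Lemma~\ref{step} gives $M_\alpha=M[\alpha+1]$. So this holds for
all $\alpha$. Thus $\delta$ is the least ordinal that is not the order of a
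value of $M$, and it exists because $B_P$ is countable. Also, $M^*$ is $M$ with
all values of order at least $\delta$ replaced by $0$.

Let $h$ fix $0$ and all values of order at most $\delta$, send the other true
values to $0$, and send the other false values to $F_\delta$. Then $h$ is
monotonic, $h(v)\leq v$, and $h(\naf M^*)=\naf M^*$. By Lemma~\ref{transfer},
$\Psi(M^*)=h(\Psi(M^*))$. So the nonzero values of $\Psi(M^*)$ have order at
most $\delta$. If $M\neq M^*$, their first difference $\gamma$ is the order of
a value of $M$, and $\gamma>\delta$. This contradicts
$M=\Psi(M)=_\gamma\Psi(M^*)$, which holds by Lemma~\ref{contract}(2).
\end{proof}

\subsection{The Well-Founded Model}

For $S\subseteq B_P$, let $\Gamma(S)$ be the least set of atoms that contains
the head of a clause~(\ref{clause}) whenever it contains every $q_i$ and no
$r_j$ is in $S$. The map $\Gamma$ reverses inclusion. Let $W$ be the least
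fixpoint of $\Gamma\circ\Gamma$. We use the standard description of the
well-founded model~\cite{vG93,BS93}: its true atoms are those in $W$, and its
false atoms are those outside $\Gamma(W)$.

Put $J^+=\{p\mid J(p)>0\}$ and $J^\circ=\{p\mid J(p)\geq0\}$.

\begin{lemma}\label{sign}
For every $J$, we have $\Psi(J)^+=\Gamma(J^\circ)$ and
$\Psi(J)^\circ=\Gamma(J^+)$.
\end{lemma}
\begin{proof}
Let $U$ be $\{v\mid v>0\}$ or $\{v\mid v\geq0\}$. Then
$S=\{r\mid\naf J(r)\notin U\}$ is $J^\circ$ or $J^+$ respectively. We must show
that $A=\{p\mid\Psi(J)(p)\in U\}$ equals $\Gamma(S)$. Since $\Psi(J)$ is a model
of $P/J$, the set $A$ has the closure property that defines $\Gamma(S)$. Hence
$\Gamma(S)\subseteq A$.

Conversely, $u=\lub\{\naf J(r)\mid r\in S\}$ is not in $U$. In the second case
this is because a countable set of false values has a false upper bound. Let
$X$ be $T_0$ on $\Gamma(S)$ and $u$ elsewhere. A clause whose head is outside
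$\Gamma(S)$ has some $q_i\notin\Gamma(S)$ or some $r_j\in S$, so its body in
$P/J$ has value at most $u$ under $X$. Thus $X$ is a model of $P/J$. Therefore
$\Psi(J)\leq X$ and $A\subseteq\Gamma(S)$.
\end{proof}

\begin{theorem}\label{wf}
Replacing the true values of $M_P$ by True and its false values by False yields
the well-founded model of $P$.
\end{theorem}
\begin{proof}
Lemma~\ref{sign} gives $M^+=\Gamma(M^\circ)$ and $M^\circ=\Gamma(M^+)$, so
$W\subseteq M^+$. Let $J$ be $T_0$ on $W$ and $0$ elsewhere. By the same lemma,
$\Psi(\Psi(J))^+=\Gamma(\Gamma(W))=W$, so $\Psi(\Psi(J))\leq J$. The
Knaster--Tarski theorem gives $M\leq J$, whence $M^+\subseteq W$. Thus $M^+=W$
and $M^\circ=\Gamma(W)$.
\end{proof}

\section{The Model Intersection Theorem}\label{intersection}

Let $N\sharp\alpha$ be the set of pairs $(p,N(p))$ with $\ord(N(p))=\alpha$.
For a set $R$ of interpretations, put
\[
\textstyle\bigodot^\alpha R=
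\{(p,T_\alpha)\mid\forall N\in R\ \,N(p)=T_\alpha\}\cup
\{(p,F_\alpha)\mid\exists N\in R\ \,N(p)=F_\alpha\}.
\]
The intersection process of~\cite{RW05} is the recursion
$S_\alpha=\{N\in R_\alpha\mid N\sharp\alpha=\bigodot^\alpha R_\alpha\}$, where
$R_\alpha$ is the set of models of $P$ that belong to $S_\beta$ for all
$\beta<\alpha$.

\begin{theorem}\label{meet}
Each $S_\alpha$ is the set of models $N$ with $N=_\alpha M_P$. Hence each
$S_\alpha$ is non-empty, and $\bigcap_\alpha S_\alpha=\{M_P\}$.
\end{theorem}
\begin{proof}
By induction on $\alpha$, the set $R_\alpha$ consists of the models $N$ with
$N=_{<\alpha}M$. It contains $M$, and by Theorem~\ref{main} each of its members
satisfies $M\sqsubseteq_\alpha N$. Therefore
$\bigodot^\alpha R_\alpha=M\sharp\alpha$, which gives the stated form of
$S_\alpha$.
\end{proof}

\section{Discussion}\label{discussion}

The proof of Theorem~\ref{main} uses two properties of negation. It reverses
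the order of truth values, which supplies a fixpoint of $\Psi\circ\Psi$. It
also raises the level of a value, which makes that fixpoint a model and puts it
below all other models. Over two or three truth values the second property is
missing, and there $\Psi$ may have several fixpoints.

Countability plays no role in Sections~\ref{operator} and~\ref{construction}.
The same proof applies to any set of clauses with finite bodies, and to truth
values indexed by the ordinals below any limit ordinal. Countability was needed
only for the depth and for the comparison with the well-founded model.

On the other hand, the proof relies on the split of a clause body into positive
and negative literals. We therefore make no claim to replace the abstract
theorems of~\cite{ER15,E15,CCR20}, which apply to operators that come with no
such split.

\end{document}
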